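\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{Alg}[equation]{Algorithm}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}

\begin{document}

\title{A Short Proof of the Reduction Algorithm for\\ Hyperelliptic Curves in Residue Characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gehrunger and Pink gave an algorithm for the stable reduction of a hyperelliptic curve, marked with its Weierstrass points, in mixed characteristic $(0,2)$. We prove its correctness directly. The proof rests on one congruence, by which the valuation of the stability polynomial on an arbitrary disc measures how far the defining polynomial is from being a square there. We need neither the semistable reduction theorem, nor Raynaud's results on degenerating covers, nor the theorem of Lehr and Matignon.
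\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.1 Motivation and strategy:}
Let $C\colon z^2=f(x)$ be a hyperelliptic curve over a valued field of characteristic $0$ and residue characteristic~$2$. Let $\bar\CC$ be a semistable model of the $x$-line marked with the branch points. The main result of Gehrunger and Pink \cite[\S4.6]{GP} is an explicit construction of the minimal semistable model $\CC$ of $C$ above~$\bar\CC$, with a description of its closed fiber. When $\bar\CC$ is stable, $\CC$ is the stable marked model of~$C$.

Their proof takes $\CC$ from the semistable reduction theorem and then locates its components by two different methods. Above a double point of~$\bar\CC$, it compares several auxiliary models to show that the components come from the break points of a piecewise linear function. Above a smooth point, it uses results of Raynaud \cite{Ra90,Ra99} and an extension of a theorem of Lehr and Matignon \cite{LM} to show that they come from the zeros of the \emph{stability polynomial}~$S_f$.

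We show that the piecewise linear function is itself given by the valuation of~$S_f$. Once this is known, one can write down the predicted model and check in coordinates that it is semistable and that none of the added components can be contracted.

\medskip
{\bf 1.2 Overview:}
Normalize the valuation by $v(2)=1$, and let $N$ be the largest power of $2$ not exceeding $\deg f$. A disc $D=\{x\mid v(x-a)\ge r\}$ has a Gauss valuation $v_D$ and a \emph{square defect} $w(D)\in[0,2]$. The latter is the relative precision, cut off at~$2$, to which $f$ is a square for~$v_D$. Our key formula (Corollary~\ref{Formula}) is
$$w(D)\ =\ \min\Bigl\{2,\ \ 2+r-v_D(f)+\frac{v_D(S_f)-2}{N}\Bigr\}.$$
It comes from a congruence (Proposition~\ref{Key}) whose proof amounts to the telescoping identity $V^2+V=y+y^N$ for $V=y+y^2+y^4+\dots+y^{N/2}$ in characteristic~$2$.

Now normalize a semistable marked model of the line in the function field of~$C$. Above a smooth point, the result can be singular only if $w<2$ on that component and a zero of $S_f$ reduces to the point. Above a double point, it is semistable as soon as $w$ is affine linear along the corresponding annulus. By the key formula, the algorithm removes both obstructions. The formula also gives the genus of each new leaf: it is the number of zeros of $S_f$ in the corresponding disc, divided by~$2N$.

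\medskip
{\bf 1.3 Structure of the paper:}
Chapter~\ref{Models} fixes notation and states the general facts that we use. Chapter~\ref{Squares} proves the key formula. Chapter~\ref{Local} computes the local charts and ends with the main result, Theorem~\ref{Main}. This establishes Algorithms 4.6.1 and 4.6.4 and Summaries 4.6.2 and 4.6.3 of~\cite{GP}, for every genus $g\ge1$ and every~$\bar\CC$. No result of \cite{GP} is used. Chapter~\ref{Example} illustrates the method in genus~$1$. We do not redo the computer-assisted tables in genus~$2$, which \cite{GP} gives as an application.

\medskip
{\bf 1.4 Relation with other work:}
The algorithm is that of~\cite{GP}. It was refined by Gehrunger~\cite{Ge}, from whom we take the term square defect. The polynomial $S_f$ and the radii attached to its zeros are due to Lehr and Matignon. For equidistant branch points they prove our congruence on the disc spanned by these points, where $w=0$, by estimating binomial coefficients \cite[Lemma~3.3]{LM}. What we add is that it holds on every disc with $w<2$, and that it can then replace the geometric arguments.

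Fiore and Yelton \cite{FY} describe a closely related model by means of a similar polynomial. Arzdorf and Wewers \cite{AW} also work without assuming semistable reduction, using successive blowups and rigid geometry. The function $w$ is a renormalization of the different function. The principle that this function governs semistable reduction is due to Cohen, Temkin and Trushin~\cite{CTT} and was made algorithmic by Ossen~\cite{Os}.

Several elementary tools are borrowed and reproved here. The construction of odd decompositions is Fiore's \cite[Prop.\,7.3.9]{Fi}. Equation~(\ref{tEq}) goes back to Lehr \cite[Prop.\,1]{Le}, and Lemma~\ref{Remainder} is a variant of \cite[Prop.\,3.6.3]{GP}. The coordinates in Section~\ref{Double} are those of \cite[\S\S4.4--4.5]{GP}, although we treat odd and even double points together.

\section{Semistable models}
\label{Models}

\subsection{Notation and standard facts}

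Let $K$ be an algebraic closure of a complete discretely valued field $K_1$ of characteristic $0$ and residue characteristic~$2$. Let $R\supset\Fm$ be its valuation ring and maximal ideal, and put $k:=R/\Fm$. We normalize $v(2)=1$ and fix compatible powers $2^r\in K$ for $r\in\BQ$. We extend $v$ to polynomials by taking the minimum over the coefficients, and then to rational functions. Residue classes are written~$[\ \cdot\ ]$. A \emph{finite level} is the valuation ring $R_2$ of a finite extension of~$K_1$. Finitely presented objects over $R$ descend to a finite level.

A \emph{model} of a smooth proper curve over $K$ is a flat, proper, finitely presented $R$-scheme with that generic fiber. It is \emph{semistable} if its closed fiber is reduced with at most ordinary double points. A double point has \emph{thickness} $v(b)$ if its completed local ring at a finite level is $R_2[[X,Y]]/(XY-b)$. In a semistable model of a marked curve, the marked points must reduce to distinct smooth points. Such a model is \emph{stable} if every component isomorphic to $\BP^1_k$ carries at least three double or marked points. We always have at least three marked points.

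\begin{Fact}\label{Normal}
A flat finitely presented $R$-scheme with smooth generic fiber and reduced closed fiber is normal. {\rm(Apply \cite[Lemma 4.1.18]{Liu02} at all large finite levels.)}
\end{Fact}

\begin{Fact}\label{Unique}
If a marked curve has a stable model, then each of its semistable marked models dominates that model. {\rm(See \cite{Kn} and \cite[2.19--2.21]{Liu06}.)}
\end{Fact}

\begin{Fact}\label{AS}
Suppose that the poles of $\varphi\in k(x)$ have odd orders $n_1,\dots,n_s$, with $s\ge1$. Then the smooth projective curve $t^2+t=\varphi$ is irreducible and ramified exactly over these poles. It has genus $-1+\sum_i(n_i+1)/2$ and $2$-rank $s-1$. {\rm(See \cite[Prop.\,3.7.8]{St} and \cite{Su}.)}
\end{Fact}

\subsection{Discs and trees}

A \emph{disc} is a set $D=D(a,r):=\{x\in K\mid v(x-a)\ge r\}$ with $a\in K$ and $r\in\BQ$. Its \emph{classes} are the sets $\{x\mid v(x-a')>r\}$ for $a'\in D$. Its Gauss valuation on $K(x)$ is $v_D(\varphi):=v(\varphi(a+2^ru))$, where $u$ is a variable. For a polynomial $\varphi=c\prod_i(x-\xi_i)$ we have
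\begin{equation}\label{Newton}
v_{D(a,r)}(\varphi)\ =\ v(c)+\sum_i\min\{r,\,v(a-\xi_i)\}.
\end{equation}

Write $D\vee D'$ for the smallest disc containing $D$ and~$D'$. A \emph{tree} is a finite nonempty set $\Sigma$ of discs that is closed under~$\vee$. An \emph{edge} of $\Sigma$ is a pair $D(a,r)\supsetneq D(a,r+\alpha)$ of members with no member strictly in between. The discs $D(a,\lambda)$ for $r\le\lambda\le r+\alpha$ are said to lie \emph{on} this edge. A \emph{free class} of $\Sigma$ is a class of a member that contains no member. We use the following classical dictionary; see for instance \cite[\S4]{BPR} or~\cite{FY}.

\begin{Fact}\label{Trees}
The semistable models of $\BP^1_K$ in which $\infty$ reduces to a smooth point correspond to the trees, with domination corresponding to inclusion. The model $\CX_\Sigma$ has the following description, in which $u:=(x-a)/2^r$.
\begin{itemize}
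\item[(a)] Each $D=D(a,r)\in\Sigma$ gives one component $T_D\cong\BP^1_k$ of the closed fiber, with coordinate~$u$.
\item[(b)] The double points correspond to the edges $D(a,r)\supsetneq D(a,r+\alpha)$. Such a point has thickness $\alpha$ and is locally the origin of $\Spec R[u,2^\alpha/u]$. The points reducing to it are those with $0<v(u)<\alpha$.
\item[(c)] The point $\infty$ reduces to the origin of the chart $\Spec R[1/u]$ of the largest disc. The other smooth closed points correspond to the free classes $\{v(x-a)>r\}$. Such a point is locally the origin of $\Spec R[u]$, and the class is the set of points reducing to it.
\end{itemize}
\end{Fact}

Concretely, one obtains $\CX_\Sigma$ from the smooth model of the largest disc by blowing up the ideal $(u,2^\alpha)$ for each edge, working downwards.

\subsection{Hyperelliptic curves}

Let $C$ be a hyperelliptic curve of genus $g\ge1$ over~$K$, with involution~$\sigma$. Moving one branch point to~$\infty$, we write it as $z^2=f(x)$ with $f$ separable of degree $d=2g+1$. A class is \emph{marked} if it contains a zero of~$f$. A tree $\Sigma$ is \emph{separating} if the zeros of $f$ lie in distinct free classes. This says precisely that $\CX_\Sigma$ is a semistable model of the line marked with the branch points. An edge of such a tree, or the associated double point, is \emph{even} or \emph{odd} according to the number of zeros of $f$ in its smaller disc.

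The following criterion is proved by the usual device of adding marked points.

\begin{Lem}\label{Minimal}
Let $\CC$ be a semistable model of $C$ that dominates~$\CX_\Sigma$. Suppose that every component that is contracted in $\CX_\Sigma$ has positive genus or at least three double points. Then every semistable model $\CC'$ of $C$ that dominates $\CX_\Sigma$ also dominates~$\CC$.
\end{Lem}

\begin{proof}
Away from finitely many closed points of~$\CX_\Sigma$, both models are finite over~$\CX_\Sigma$. Being normal, they agree there. In this common open part choose three smooth points on each non-contracted component, and lift them to sections. These sections make $\CC$ a stable marked model and $\CC'$ a semistable marked model. Now apply Fact~\ref{Unique}.
\end{proof}

\section{Approximating polynomials by squares}
\label{Squares}

In this chapter $f\in K[x]$ is separable of degree $d\ge3$, of either parity. We let $N$ be the power of $2$ with $d/2<N\le d$.

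\subsection{The square defect}

The \emph{square defect} of a disc $D$ is
$$w(D)\ :=\ \min\Bigl\{2,\ \sup_{h\in K(x)}v_D(f-h^2)-v_D(f)\Bigr\}\ \in\ [0,2].$$
It depends only on the valuation $v_D$ and on $f$ modulo squares in $K(x)^\times$. If $v_D(f)=0$ and the residue class of $f$ is not a square, then $w(D)=0$. We call a Laurent polynomial \emph{odd} if all its exponents are odd. A nonzero odd Laurent polynomial over $k$ is not a square in $k(x)$.

\begin{Prop}\label{Odd}
For every $a\in K$ there is a decomposition $f=h^2+q$ in $K[x]$ with $\deg h\le d/2$ and with $q$ odd in $x-a$. For every disc $D=D(a,r)$ it satisfies
$$v_D(h^2)\ge v_D(f)\qquad\text{and}\qquad w(D)=\min\{2,\ v_D(q)-v_D(f)\}.$$
In particular $w(D(a,r))$ is a continuous piecewise linear function of~$r$.
\end{Prop}

\begin{proof}
We may assume that $a=0$. By factoring the even part of $f$ as a polynomial in~$x^2$, we can write it as $p(x)p(-x)$ with $\deg p\le d/2$. This equals $p_0^2-p_1^2$, where $p_0$ and $p_1$ are the even and odd parts of~$p$. It is therefore also the even part of $h^2$ for $h:=p_0+\sqrt{-1}\,p_1$. Thus $q:=f-h^2$ is odd.

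For the rest we rescale so that $r=0$ and $v(f)=0$. If $v(h)<0$, dividing $f=h^2+q$ by $2^{2v(h)}$ and reducing shows that a nonzero square is odd, which is impossible. So $v(h)\ge0$. Clearly $w(D)\ge\min\{2,\gamma\}$ for $\gamma:=v(q)$. If this inequality is strict, then $\gamma<2$ and some $e\in K(x)$ satisfies
$$v(q-2he-e^2)\ =\ v(f-(h+e)^2)\ >\ \gamma.$$
Then $v(2he+e^2)=\gamma<2$, which forces $v(e)<1$ and hence $v(2he)>v(e^2)=\gamma$. So the nonzero odd polynomial $[q/2^\gamma]$ is the square of $[e/2^{\gamma/2}]$, a contradiction.
\end{proof}

Given a disc $D=D(a,r)$, we can substitute $a+2^rx$ for $x$ and rescale $f$ and~$z$, so that $D=D(0,0)$ and $v(f)=0$. With $w:=w(D)$, Proposition~\ref{Odd} then gives
\begin{equation}\label{NF}
f=h^2+2^w\ell\quad\text{with}\quad h,\ell\in R[x],\quad \deg h\le d/2,\quad \ell\text{ odd}.
\end{equation}
We call this the \emph{normal form at $D$ with center~$a$}. If $w<2$, then $[\ell]\ne0$, and so the derivative $[\ell']=[\ell]/x$ is nonzero as well. The substitution $z=h+2^{w/2}t$ turns $z^2=f$ into
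\begin{equation}\label{tEq}
t^2+2^{1-w/2}ht\ =\ \ell.
\end{equation}
This reduces to $t^2=[\ell]$ if $w<2$, and to $t^2+[h]t=[\ell]$ with $[h]^2=[f]$ if $w=2$.

\subsection{The stability polynomial}

Let $L\supset K$ be a field, and let $F\in L[y]$ have degree $\le d$ and constant term~$1$. Truncating the power series $\sqrt F$ gives the unique decomposition $F=H^2+G$ in which $H(0)=1$ and $\deg H\le d/2$ and all monomials of $G$ have degree $>d/2$. We call $G$ the \emph{remainder} of~$F$.

Let $G_f(x,y)\in K(x)[y]$ be the remainder of $f(x+y)/f(x)$. The \emph{stability polynomial} is
$$S_f(x)\ :=\ f(x)^N\cdot\bigl(\text{coefficient of $y^N$ in }G_f(x,y)\bigr).$$
It is a polynomial because $f(x+f(x)y)/f(x)$ lies in $K[x][y]$, and hence so does its remainder $G_f(x,f(x)y)$. The uniqueness of remainders also gives
\begin{equation}\label{Subst}
S_{cf(a+bx)}(x)\ =\ (bc)^N\,S_f(a+bx)\qquad\text{for }a\in K\text{ and }b,c\in K^\times.
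\end{equation}

\begin{Lem}\label{Remainder}
Let $L$ be $K$ or $K(x)$, with valuation ring~$O$, and let $F$ be as above. Suppose that $F=P^2+4Q$ with $P,Q\in O[y]$ and $P(0)=1$ and $\deg P\le d/2$. Then the remainder $G$ of $F$ lies in $4O[y]$. If moreover $[P]=1$ and $[Q]=\omega y$ for some $\omega$ in the residue field, then $[G/4]=(\omega y)^N$.
\end{Lem}

\begin{proof}
Note that $Q(0)=0$. For $V=\sum_{1\le i\le d/2}V_iy^i$, the coefficient of $y^i$ in $PV+V^2$ is $V_i$ plus a polynomial over $O$ in $V_1,\dots,V_{i-1}$. So there is a unique such $V\in O[y]$ for which $Q-PV-V^2$ has no monomial of degree $\le d/2$. Since
$$F\ =\ (P+2V)^2+4(Q-PV-V^2),$$
it follows that $G/4=Q-PV-V^2\in O[y]$. Under the additional assumptions, the reduced recursion has the unique solution $[V]=\omega y+(\omega y)^2+(\omega y)^4+\dots+(\omega y)^{N/2}$. Hence $[G/4]=\omega y+[V]+[V]^2=(\omega y)^N$.
\end{proof}

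\begin{Prop}\label{Key}
In the normal form {\rm(\ref{NF})}, the polynomial $2^{N(2-w)-2}S_f$ lies in $R[x]$. If $w<2$, then
$$2^{N(2-w)-2}\,S_f\ \equiv\ (\ell')^N\mod\Fm.$$
\end{Prop}

\begin{proof}
If $w>0$, then $v(h)=0$. If $w=0$, we achieve this by replacing $(h,\ell)$ with $(1,f-1)$. This does not change $[\ell']=[f']$, and we will not need $\ell$ to be odd. Put $c:=2^{2-w}$ and work over $L=K(x)$. We have
$$P\ :=\ h(x+cy)/h(x)\ =\ 1+cP_1\qquad\text{with } P_1\in yO[y].$$
From $f=h^2+(4/c)\ell$ we get $f(x+cy)-P^2f(x)=(4/c)\bigl(\ell(x+cy)-P^2\ell(x)\bigr)$. Therefore $f(x+cy)/f(x)=P^2+4Q$ with
$$Q\ =\ \frac1{f(x)}\left(\frac{\ell(x+cy)-\ell(x)}{c}-(2P_1+cP_1^2)\,\ell(x)\right)\ \in\ O[y].$$
If $w<2$, then $c\in\Fm$, so that $[P]=1$ and $[Q]=[\ell'/f]\,y$. The remainder of $f(x+cy)/f(x)$ is $G_f(x,cy)$, whose coefficient of $y^N$ is $c^NS_f/f^N$. Both claims now follow from Lemma~\ref{Remainder}.
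\end{proof}

In particular $S_f\ne0$, because $w=0$ on small discs around a zero of~$f$.

\begin{Cor}\label{Formula}
For every disc $D=D(a,r)$ we have $w(D)=\min\{2,W(D)\}$, where
$$W(D)\ :=\ 2+r-v_D(f)+\frac{v_D(S_f)-2}{N}.$$
\end{Cor}

\begin{proof}
By (\ref{Subst}), passing to the normal form does not change $W(D)$. There Proposition~\ref{Key} says that $W(D)\ge w(D)$, with equality if $w(D)<2$.
\end{proof}

\subsection{The disc attached to a point}

Take $\xi\in K$ with $f(\xi)\ne0$. The polynomial $G_f(\xi,y)$ has no constant term, and it is nonzero because $f$ is not a square. So $v(G_f(\xi,2^ry))$ increases strictly with $r$ and takes the value $2$ at a unique $r=\varepsilon_\xi\in\BQ$. We set $D_\xi:=D(\xi,\varepsilon_\xi)$.

\begin{Prop}\label{Radius}
Let $D=D(\xi,r)$, and suppose that the class $U$ of $D$ that contains $\xi$ contains no zero of~$f$. Then $w(D)<2$ if and only if $r<\varepsilon_\xi$, that is, if and only if $D_\xi\subset U$.
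\end{Prop}

\begin{proof}
By (\ref{Newton}), the polynomial $F(y):=f(\xi+2^ry)/f(\xi)$ has $v(F)=0$. Its remainder is $G=G_f(\xi,2^ry)$. If $v(G)\ge2$, then $w(D)=2$ by definition. Conversely, if $w(D)=2$, the normal form with center $\xi$ reads $F=h^2+4\ell$. As $\ell(0)=0$, we may choose the sign of $h$ so that $h(0)=1$. Then $v(G)\ge2$ by Lemma~\ref{Remainder}.
\end{proof}

\section{Local constructions}
\label{Local}

We return to the curve~$C$. In the next two sections $\Sigma$ is a separating tree and $\CY$ is the normalization of $\CX_\Sigma$ in $K(C)$.

We compute $\CY$ near a closed point $\bar p$ with chart $\Spec A$ as follows. We adjoin finitely many integral elements of $K(C)$ to~$A$, obtaining a ring $B$ with $B\otimes_RK=(A\otimes_RK)[z]$. This ring is flat over~$R$, comes from a finite level, and has smooth generic fiber. If its closed fiber is reduced above~$\bar p$, then Fact~\ref{Normal} shows that $\Spec B$ equals $\CY$ over a neighborhood of~$\bar p$. For instance, (\ref{tEq}) describes $\CY$ over all but finitely many points of~$T_D$.

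\subsection{Smooth points}

\begin{Prop}\label{Smooth}
Let $\bar p\in T_D$ be a smooth closed point of the closed fiber of~$\CX_\Sigma$.
\begin{itemize}
\item[(a)] If a branch point reduces to~$\bar p$, then $w(D)=0$ and $\CY$ is smooth above~$\bar p$.
\item[(b)] Otherwise $\CY$ is smooth above~$\bar p$, unless $w(D)<2$ and a zero of $S_f$ reduces to~$\bar p$.
\end{itemize}
\end{Prop}

\begin{proof}
Pass to the normal form at~$D$, with $\bar p$ at $x=0$ or $x=\infty$. In the latter case $[f]$ has degree~$d$, and we move $\bar p$ to $0$ by passing to the equation $z^2=x^{d+1}f(1/x)$.

In case (a) the polynomial $[f]$ has a simple zero at~$0$. So it is not a square, and $z^2=f$ is smooth above~$\bar p$. In case (b) we have $[f](0)\ne0$. If $w(D)=2$, then $[h](0)\ne0$, and (\ref{tEq}) is \'etale above~$\bar p$. If $w(D)<2$ and $S_f$ has no zero in~$\Fm$, then $[\ell'](0)\ne0$ by Proposition~\ref{Key}. So the reduction $t^2=[\ell]$ is smooth above~$\bar p$.
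\end{proof}

\subsection{Double points}
\label{Double}

\begin{Prop}\label{Node}
Let $\bar p$ be a double point of $\CX_\Sigma$ of thickness~$\alpha$, and consider $w$ as a function on the corresponding edge.
\begin{itemize}
\item[(a)] If $\bar p$ is odd, then $w$ is identically~$0$.
\item[(b)] If $w$ is identically~$2$, the fiber of $\CY$ above $\bar p$ consists of two double points of thickness~$\alpha$.
\item[(c)] If $w$ is affine linear but not identically~$2$, this fiber is one double point of thickness $\alpha/2$.
\end{itemize}
In (b) and (c), the two branches at each double point lie over different components of the closed fiber of~$\CX_\Sigma$.
\end{Prop}

\begin{proof}
We may assume that the edge is $D(0,0)\supset D(0,\alpha)$. Put $v_\lambda:=v_{D(0,\lambda)}$ and $y:=2^\alpha/x$. The ring $A:=R[x,y]$ consists of the Laurent polynomials $\varphi$ with $v_0(\varphi)\ge0$ and $v_\alpha(\varphi)\ge0$. If $v_\lambda(\varphi)$ is affine linear of slope $i$ on $[0,\alpha]$, then the monomial $cx^i$ of $\varphi$ attains this value throughout. Hence $\varphi/cx^i$ is an element of $A$ with constant term~$1$, and so a unit at~$\bar p$.

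By (\ref{Newton}) this applies to~$f$, with $i$ the number of zeros of $f$ in $D(0,\alpha)$. If $i$ is odd, then on each interior disc of the edge $f$ reduces, after scaling, to an odd monomial. So $w=0$ there, and (a) follows by continuity. For the rest write $f=h^2+q$ as in Proposition~\ref{Odd}.

In case (b) we know from (a) that $i$ is even, so $f/(cx^j)^2$ is a unit at $\bar p$ for suitable $c$ and~$j$. By Proposition~\ref{Odd}, both $h_1:=h/cx^j$ and $q_1:=q/(2cx^j)^2$ lie in~$A$. The element $t:=(z-h)/2cx^j$ satisfies
\begin{equation}\label{EtaleEq}
t^2+h_1t\ =\ q_1.
\end{equation}
The discriminant of this equation is $f/(cx^j)^2$, so it is \'etale above~$\bar p$. This proves all claims in case (b).

In case (c) we have $w<2$ in the interior of the edge. Thus $v_\lambda(q)=v_\lambda(f)+w(D(0,\lambda))$ on all of $[0,\alpha]$, and this is affine linear. As $q$ is odd, we can write $q=(cx^j)^2xe$ with $e\in A$ a unit at~$\bar p$. Put $m:=2h/cx^j$ and $b:=2^{\alpha/2}$. From $v_\lambda(4h^2)\ge2+v_\lambda(f)\ge v_\lambda(q)$ we get $v_\lambda(m)\ge\lambda/2$. Separating the positive exponents from the others therefore gives $m=xm_1+bm_2$ with $m_1\in R[x]$ and $m_2\in R[y]$. The elements $t:=(z-h)/cx^j$ and $s:=bt/x$ satisfy
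\begin{equation}\label{NodeEq}
t\,(t+m)=xe,\qquad s\,(s+bm_1+ym_2)=ye,\qquad s\,(t+m)=be.
\end{equation}
Here the first equation is $z^2=f$, and the others are its multiples by $b^2/x^2$ and $b/x$. In particular $B:=A[t,s]$ is finite over~$A$.

Now form $A$ and $B$ at a finite level $R_2$ that contains all coefficients, with uniformizer~$\varpi$. The only prime of $B$ above $\bar p$ is $\Fq=(\varpi,x,y,t,s)$. Modulo $\varpi$, the first two equations read $t^2=x(e-m_1t)$ and $s^2=y(e-m_2s)$, where the factors in parentheses are units in~$B_\Fq$. So $x$, $y$ and $m$ lie in $(\varpi,\Fq^2)B_\Fq$. By Nakayama's lemma, $\Fq B_\Fq$ is generated by $\varpi$, $s$ and $t_1:=(t+m)/e$. Since $st_1=b$, we obtain a surjection
$$R_2[[X,Y]]/(XY-b)\ \longrightarrow\ \widehat{B_\Fq},\qquad X\mapsto s,\quad Y\mapsto t_1.$$
The source is a domain and both rings have dimension~$2$, so this is an isomorphism. Finally, (\ref{NodeEq}) shows that $y$ vanishes on the branch $s=0$ and that $x$ vanishes on the branch $t_1=0$.
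\end{proof}

\subsection{The algorithm and its correctness}

Fix a separating tree~$\Sigma_0$. In other words, $\bar\CC:=\CX_{\Sigma_0}$ is an arbitrary semistable model of the line marked with the branch points. In the language of trees, \cite[Alg.\,4.6.1]{GP} reads as follows.

\begin{Alg}\label{Algo}
\emph{Step 1:} For every edge of~$\Sigma_0$, adjoin the discs in its interior at which the slope of $w$ changes. This gives a tree~$\Sigma_1$.

\emph{Step 2:} Call a zero $\xi$ of $S_f$ \emph{relevant} if it lies in an unmarked free class $U$ of $\Sigma_1$ and $D_\xi\subset U$. Adjoin $D_\xi$ for every relevant~$\xi$.

\emph{Step 3:} Adjoin $D_\xi\vee D_{\xi'}$ for all relevant $\xi,\xi'$ that lie in the same class~$U$. Call the result~$\Sigma_2$, and put $\hat\CC:=\CX_{\Sigma_2}$.
\end{Alg}

The set $\Sigma_2$ is a tree, because a disc that meets a class $U$ of $D$ without lying in $U$ contains~$D$. It is separating, because nothing is added inside the marked free classes. The members of $\Sigma_0$ are said to be of type~(a). The discs newly added in Steps 1, 2 and~3 are of types (b), (d) and~(c), respectively.

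\begin{Thm}\label{Main}
Let $\CC$ be the normalization of $\hat\CC$ in $K(C)$.
\begin{itemize}
\item[(i)] $\CC$ is the minimal semistable model of $C$ that dominates~$\bar\CC$, and $\CC/\langle\sigma\rangle=\hat\CC$. It is a semistable model of $C$ marked with its Weierstrass points. If $\bar\CC$ is the stable marked model, then so is~$\CC$.
\item[(ii)] $\CC$ is smooth above the smooth points of~$\hat\CC$, and $w$ is affine linear on every edge of~$\Sigma_2$. Above a double point of thickness $\alpha$ lie two double points of thickness~$\alpha$, interchanged by~$\sigma$, if $w$ is identically $2$ on its edge. Otherwise there is one double point of thickness $\alpha/2$. The morphism $\hat\CC\to\bar\CC$ is an isomorphism over marked points and odd double points.
\item[(iii)] For every $D\in\Sigma_2$, the reduced inverse image $Z_D\subset\CC$ of $T_D$ is smooth. If $w(D)<2$, it is a projective line that is purely inseparable of degree $2$ over~$T_D$. If $w(D)=2$, it consists of two disjoint copies of $T_D$ if the reduction of {\rm(\ref{tEq})} is reducible, and otherwise it is irreducible and separable of degree $2$ over~$T_D$.
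\item[(iv)] According to the type of $D$, the following holds.
\begin{itemize}
\item[(a)] If $T_D$ contains a marked point or an odd double point, then $w(D)=0$.
\item[(b)] $Z_D$ is irreducible, and $T_D$ meets a component of type (c) or (d) if and only if $w(D)<2$.
\item[(c)] We have $w(D)<2$, and $T_D$ contains at least three double points.
\item[(d)] We have $w(D)=2$, and $T_D$ contains exactly one double point. The curve $Z_D$ is irreducible of $2$-rank $0$ and genus $n/(2N)>0$, where $n$ is the number of zeros of $S_f$ in~$D$, counted with multiplicity.
\end{itemize}
\end{itemize}
\end{Thm}

\begin{proof}
We first record what Proposition~\ref{Radius} says about an unmarked free class $U$ of~$\Sigma_1$, belonging to the disc~$D_U$. If $w(D_U)=2$, no zero of $S_f$ in $U$ is relevant. If $w(D_U)<2$, every zero $\xi\in U$ is relevant, and
\begin{equation}\label{Largest}
\text{a disc $E$ with $\xi\in E\subset U$ has $w(E)<2$ if and only if $E\supsetneq D_\xi$.}
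\end{equation}
In particular $w(D_\xi)=2$, and any two discs of type (d) are equal or disjoint.

\medskip
\emph{Smooth points.}
Suppose that an unmarked free class $U'$ of $\Sigma_2$ belongs to a disc with $w<2$ and contains a zero $\xi$ of~$S_f$. Then $D_\xi\subset U'$ by Proposition~\ref{Radius}. By construction $U'$ lies in an unmarked free class of~$\Sigma_1$, so $\xi$ is relevant. Thus $D_\xi\in\Sigma_2$, contradicting that $U'$ is free. By Proposition~\ref{Smooth}, it follows that $\CC$ is smooth above all smooth points.

\medskip
\emph{Double points.}
On the edges of~$\Sigma_1$, the function $w$ is affine linear by Step~1. The interior of any other edge of $\Sigma_2$ consists of discs $E=D(\xi,r)$ with $D_\xi\subsetneq E\subset U$, for a fixed relevant zero $\xi$ in a class $U$ as above. On these discs $v_E(f)$ is constant, and $w(E)=W(E)<2$ by (\ref{Largest}) and Corollary~\ref{Formula}. By (\ref{Newton}), the slope can therefore change at $E$ only if $v(\xi-\xi')=r$ for some zero $\xi'$ of~$S_f$. But then $\xi'$ is relevant and $D_{\xi'}\subset E$ by (\ref{Largest}). So $E=D_\xi\vee D_{\xi'}$ belongs to~$\Sigma_2$, which is impossible in the interior of an edge.

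Hence $w$ is affine linear on every edge, and Proposition~\ref{Node} applies at every double point. Neighborhoods of the closed points of the closed fiber cover~$\hat\CC$. Thus $\CC$ is finite over $\hat\CC$ and is a semistable marked model. As $\hat\CC$ is normal, it equals $\CC/\langle\sigma\rangle$. Step~1 adds nothing on an odd edge by Proposition~\ref{Node}~(a). This proves (ii).

At each double point of~$\CC$, at most one branch lies over a given~$T_D$. So $Z_D$ is smooth, and (iii) can be read off from the reduction of~(\ref{tEq}). Part (a) of (iv) is contained in Propositions \ref{Smooth}~(a) and \ref{Node}~(a). We now prove the other parts of (iv). Along the way we show that for every $D\notin\Sigma_0$,
\begin{equation}\label{Stable}
\text{$Z_D$ is irreducible and has positive genus or at least three double points.}
\end{equation}

\emph{Type (b).}
Take the normal form at $D$ with center in the smaller disc of the edge of $\Sigma_0$ on which $D$ lies. This edge is even, so we may scale $f$ such that $[f]=x^{2j}$. The points $0$ and $\infty$ of $T_D$ are double points, and its other points correspond to unmarked free classes of~$\Sigma_1$. For $\lambda$ near~$0$, Proposition~\ref{Odd} gives
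$$w(D(0,\lambda))\ =\ \min\{2,\ w(D)+v(\ell(2^\lambda x))-2j\lambda\},$$
and by assumption the slope of this function changes at $\lambda=0$.

If $w(D)<2$, this means that $[\ell]$ is not a monomial. So $[\ell']=[\ell]/x$ has a zero in~$k^\times$. By Proposition~\ref{Key} this is the reduction of a zero of~$S_f$, which is then relevant. Thus $T_D$ meets a component of type (c) or (d) in a third double point, and (\ref{Stable}) holds.

If $w(D)=2$, the free classes of $D$ contain no relevant zero, so $T_D$ meets no such component. The change of slope forces $[\ell]\ne0$. After replacing $t$ by $x^jt$, the curve $Z_D$ has the equation $t^2+t=[\ell]/x^{2j}$, whose right hand side is a nonzero odd Laurent polynomial. By Fact~\ref{AS} the curve is irreducible, and it has positive genus if both $0$ and $\infty$ are poles. Otherwise it has three points above $\{0,\infty\}$, and these are double points of~$\CC$. So (\ref{Stable}) holds again.

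\medskip
\emph{Type (c).}
Here $D=D_\xi\vee D_{\xi'}$ for two disjoint discs of type (d), so $w(D)<2$ by (\ref{Largest}). These two discs lie in different classes of~$D$, and $D$ is not the largest member of~$\Sigma_2$. So $T_D$ contains at least three double points, and hence so does~$Z_D$.

\medskip
\emph{Type (d).}
The disc $D=D_\xi$ is a minimal member of~$\Sigma_2$, so $T_D$ contains exactly one double point. Take the normal form at $D$ with center~$\xi$. As $f$ has no zero in~$D$, we may assume that $[f]=1$, so that $Z_D$ has the equation $t^2+t=[\ell]$. For small $\lambda<0$ we have $w(D(0,\lambda))<2$ by (\ref{Largest}). Proposition~\ref{Odd} and Corollary~\ref{Formula} thus give two expressions for this value:
$$2+v(\ell(2^\lambda x))\ =\ 2+\lambda+\frac{v(S_f(2^\lambda x))-2}{N}\ <\ 2.$$
The inequality forces $[\ell]\ne0$. Comparing slopes, we find that the odd polynomial $[\ell]$ has degree $1+n/N$. By Fact~\ref{AS}, the curve $Z_D$ is irreducible of $2$-rank $0$ and genus $n/(2N)$. This is positive because $\xi\in D$.

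\medskip
\emph{Minimality.}
The components of $\CC$ that are contracted in $\bar\CC$ are the $Z_D$ with $D\notin\Sigma_0$. So $\CC$ is minimal by (\ref{Stable}) and Lemma~\ref{Minimal}. If $\bar\CC$ is stable, each $T_D$ with $D\in\Sigma_0$ carries at least three double or marked points. Every point above one of these is again a double or marked point, so each component of $Z_D$ carries at least three. Together with (\ref{Stable}) this shows that $\CC$ is stable, which completes the proof of~(i).
\end{proof}

The proof also provides charts for all of~$\CC$. They are given by $z^2=f$ at marked points, by (\ref{tEq}) at the other smooth points, and by (\ref{EtaleEq}) or the ring $A[t,s]$ from (\ref{NodeEq}) at double points.

\begin{Cor}
Let $m_2$ and $n_2$ be the numbers of double points and of components of the closed fiber of $\hat\CC$ that have two preimages in~$\CC$. Then the reduction of the jacobian of $C$ has toric rank $m_2-n_2$.
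\end{Cor}

\begin{proof}
The toric rank is the first Betti number of the dual graph of~$\CC$, by \cite[\S9.2, Ex.\,8]{BLR}. This graph is connected, and it has $m_2$ more edges and $n_2$ more vertices than the dual graph of~$\hat\CC$, which is a tree.
\end{proof}

\begin{Rem}
The choices left open in \cite{GP} do not affect the result.

(a) On an even edge, \cite{GP} divides $f$ by the square of a monomial and defines its function $\overline w$ by approximating with squares of integral Laurent polynomials. Proposition~\ref{Odd} shows that these already attain our value~$w$, so the two functions agree.

(b) It also allows one to factor this quotient as $f_1f_2$, with $f_1\in R[x]$ and $f_2\in R[2^\alpha/x]$ of constant term~$1$, and to use decompositions $f_i=h_i^2+q_i$ with $q_i$ odd. On an interior disc of the edge, $f_i$ and $h_i$ reduce to $1$ and $q_i$ reduces to~$0$. As $q_1$ and $q_2$ have no exponent in common, $f_1f_2-(h_1h_2)^2$ then equals the odd Laurent polynomial $q_1+q_2$ up to terms of larger valuation. By the argument in Proposition~\ref{Odd}, this decomposition computes $w$ as well.

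(c) Our treatment of a single unmarked free class $U$ does not use that $d$ is odd. So Steps 2 and~3 may be carried out in any coordinate for which $U$ is a class, with the corresponding equation of degree $2g+1$ or $2g+2$, as in \cite[Thm.\,4.2.2]{GP}. The same proof again produces the minimal model, which is unique.
\end{Rem}

\section{An example}
\label{Example}

Take $f=x(x-1)(x-a)$ with $\alpha:=v(a)>0$, and $\Sigma_0=\{D(0,0),D(0,\alpha)\}$. Here $N=2$ and
$$4S_f\ =\ 2ff''-(f')^2\ =\ 3x^4-4(a+1)x^3+6ax^2-a^2.$$
For $D=D(0,\lambda)$ with $0\le\lambda\le\alpha$ we have $v_D(f)=2\lambda$, so Corollary~\ref{Formula} gives
$$w(D)\ =\ \min\bigl\{2,\ \lambda,\ 1+\tfrac\lambda2,\ \tfrac{1+\alpha}2,\ \alpha-\lambda\bigr\}\ =\ \min\{2,\ \lambda,\ \alpha-\lambda\}.$$
If $\alpha<4$, there is one disc of type (b), at $\lambda=\alpha/2$, and it has $w<2$. So there is a disc of type~(d). It must contain all $2N=4$ zeros of $S_f$ and carries a curve of genus~$1$ and $2$-rank~$0$.

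If $\alpha=4$, the single disc of type (b) has $w=2$. The adjacent slopes $\pm1$ correspond to two simple poles in Fact~\ref{AS}, so it carries an ordinary elliptic curve.

If $\alpha>4$, there are discs of type (b) at $\lambda=2$ and $\lambda=\alpha-2$. Between them $w$ is identically~$2$, so the dual graph of $\CC$ has a loop. These are the three cases found for $\alpha>0$ in \cite[\S5.1]{GP}.

\end{document}
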